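# Sum-of-exponential stationary densities of reflected Brownian motion: a classification in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dieker and Moriarty determined when reflected Brownian motion in a planar wedge has a stationary density that is a finite sum of exponentials. We solve this problem for generic drift in every dimension. The solvable models are built from skew-symmetric blocks, planar blocks, and finite Coxeter diagrams carrying integer reflection data and continuously deformable leaves. We give the density in closed form in every case. The classification is unconditional for a class of reflection matrices containing all Harrison–Reiman matrices. For arbitrary completely-$\mathcal S$ matrices, it covers all solutions with at least one exponent linear in the drift.

## 1. Results

### 1.1 Setting

Let $V=\mathbb R^d$ and $I=\{1,\dots,d\}$. Let $(n_i)$ be a basis of unit vectors, $(\omega_i)$ the dual basis, and $s_i$ the reflection in $n_i^\perp$. We write points as $x=\sum x_i\omega_i$ and exponents as $c=\sum c_in_i$. The cone $S=\{x:x_i\ge0\text{ for all }i\}$ has faces $F_i=S\cap n_i^\perp$.

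We consider semimartingale reflected Brownian motion in $S$ with identity covariance, drift $-\mu$, and reflection vector $v_i$ on $F_i$, where $\langle n_i,v_i\rangle=1$. In the coordinates $x_i$ this is, up to scaling, the general nondegenerate orthant model. Its covariance and reflection matrices are
$$\Sigma=(\rho_{ij})=(\langle n_i,n_j\rangle),\qquad R=(r_{ij})=(\langle n_i,v_j\rangle).$$

We assume that $R$ is *completely-$\mathcal S$*: each principal submatrix $R_K$ maps some nonnegative vector to a positive one. This is the condition for the process to exist [12]. If there is a stationary distribution, then it is unique, $R$ is invertible, and
$$\mu=\sum b_iv_i\quad\text{with all }b_i>0$$
(see [3]).

For $i\ne j$, project onto $\operatorname{span}(n_i,n_j)$. The cone becomes a wedge of angle $\xi_{ij}$, and $v_i$ makes an angle $\delta_{ij}\in(0,\pi)$ with the side $F_i$:
$$\rho_{ij}=-\cos\xi_{ij},\qquad r_{ji}=\frac{\sin(\xi_{ij}-\delta_{ij})}{\sin\delta_{ij}}.$$
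Put $\ell_{ij}=(\pi-\delta_{ij}-\delta_{ji})/\xi_{ij}$. We often use the equivalences
$$\ell_{ij}=0\iff r_{ij}+r_{ji}=2\rho_{ij},\qquad \delta_{ij}=\xi_{ij}\iff v_i\perp n_j,\qquad \delta_{ij}=\pi-\xi_{ij}\iff s_iv_i\perp n_j.$$
Indices $i,j$ are *decoupled* if $\rho_{ij}=r_{ij}=r_{ji}=0$.

An *exponential polynomial* is a finite sum $\sum_cQ_c(x)e^{-\langle c,x\rangle}$ with nonzero polynomials $Q_c$ and distinct, possibly complex, *exponents* $c$.

### 1.2 Previous results

Harrison and Williams [8] showed that the density is a single exponential exactly in the skew-symmetric case, where all $\ell_{ij}=0$.

For $d=2$, Dieker and Moriarty [4], extending Foschini [5], showed that a sum of exponentials requires $\ell_{12}\in\{0,1,2,\dots\}$. Under this condition they gave an explicit formula for all $b>0$ outside finitely many lines. Its exponents are $\mu-g\mu$ for $2\ell_{12}+1$ orthogonal matrices $g$, and its coefficients are rational in $\mu$. The planar Laplace transform was later computed in general [6] and classified by its algebraic and differential nature [2].

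For $d\ge3$, the other sums of exponentials known to us are of two kinds:

- Weyl chambers with $R=\mathrm{Id}$, obtained by time reversal from Biane, Bougerol and O'Connell [1] (see [4, §2]).
- Products of known solutions, including the feed-forward products of Dai, Miyazawa and Wu [3].

We know of no classification for any $d\ge3$.

### 1.3 The classification

**Definition.** The pair $(\Sigma,R)$ is *admissible* if there is a partition $I=A\sqcup B_1\sqcup\dots\sqcup B_r\sqcup C\sqcup P$ with the following properties. Here $r\ge0$, and $A,C,P$ may be empty.

- **(A)** For $a\in A$, we have $\ell_{aj}=0$ for all $j\ne a$, and $r_{aj}=0$ for all $j\notin A$.
- **(B)** Each $B_s$ is a pair $\{i,j\}$ with $\ell_{ij}\in\{0,1,\dots\}$ and $\delta_{ij}+\delta_{ji}>\xi_{ij}$. It is decoupled from all other indices outside $A$.
- **(C)** For distinct $i,j\in C$, there are positive integers $m_{ij},a_{ij}$ with
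$$\xi_{ij}=\pi/m_{ij},\qquad\delta_{ij}=a_{ij}\xi_{ij},\qquad a_{ij}+a_{ji}\le m_{ij}.$$
- **(P)** There is an injection $i\mapsto j(i)$ from $P$ to $C$. For $i\in P$ and $j=j(i)$, the index $i$ is decoupled from all other indices outside $A\cup\{j\}$, and
$$\delta_{ij}=\xi_{ij},\qquad\delta_{ji}=\pi-2\xi_{ij},\qquad\delta_{jk}=\pi-\xi_{jk}\quad(k\in C\setminus\{j\}).$$

**Theorem 1.** For every $d$ and every completely-$\mathcal S$ matrix $R$, the following are equivalent.

**(a)** $(\Sigma,R)$ is admissible.

**(b)** $R$ is invertible, and there is a finite set $\mathcal G\subset O(V)$ such that, for all $b>0$ outside finitely many hyperplanes, the stationary density exists and has the form $\sum_{g\in\mathcal G}a_g(\mu)e^{-\langle\mu-g\mu,x\rangle}$.

**(c)** There is a real matrix $M$ such that, for a set of $\mu$ of positive Lebesgue measure, the stationary density exists and is an exponential polynomial with $M\mu$ among its exponents.

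When these hold, the stationary density exists and is an exponential polynomial for *every* $b>0$.

Suppose also that the entrywise absolute value $|\mathrm{Id}-R|$ has spectral radius less than $1$, as it does for every Harrison–Reiman matrix. Then (a)–(c) are equivalent to:

**(d)** For a set of $\mu$ of positive measure, the stationary density exists and is an exponential polynomial.

To state the formula, put
$$e_\lambda(x)=e^{-\langle\mu-\lambda,x\rangle},\qquad L_k(\lambda)=\langle v_k,\mu-\lambda\rangle.$$
Write $u\succeq u'$ if $u-u'$ is a nonnegative combination of the $n_i$. When $I=C\cup P$, let $W$ be the finite Coxeter group generated by the $s_k$, $k\in C$, and set
$$C_0=C\setminus j(P),\qquad U_k=\{u\in Wv_k:u\succeq v_k\},\qquad \Pi(z)=\prod_{k\in C_0}\prod_{u\in U_k}\big(\langle v_k,\mu\rangle-\langle u,z\rangle\big).$$
Finally, let $h=\prod_{i\in P}s_is_{j(i)}$, $\nu=h\mu$, and $s_E=\prod_{i\in E}s_i$ for $E\subseteq P$.

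**Theorem 2.** Let $(\Sigma,R)$ be admissible. For $b>0$ outside finitely many hyperplanes, the stationary density is proportional to the following function $p$.

If $I=C$, then
$$p=\sum_{w\in W}\det(w)\,\Pi(w\mu)\,e_{w\mu}.\tag{1}$$
More generally, if $I=C\cup P$, then
$$p=\sum_{w\in W}\sum_{E\subseteq P}(-1)^{|E|}\det(w)\,\Pi(w\nu)\prod_{i\in P}\frac{L_i(s_Ew\nu)}{\langle n_i,w\nu\rangle}\;e_{s_Ew\nu}.\tag{2}$$
In general,
$$p(x)=\prod_{a\in A}e^{-2b_ax_a}\prod_Dp^D(x_D).\tag{3}$$
Here $D$ runs over $B_1,\dots,B_r$ and $C\cup P$. The factor $p^D$ is the density for the data $(\Sigma_D,R_D,b_D)$, given by [4] or by (2).

Thus every finite Coxeter chamber carries $\prod_{i<j}\binom{m_{ij}}2$ reflection matrices solved by (1). Condition (P) gives continuous families whose reflection groups are generically infinite. Theorem 1 also yields a converse to [1]: for $R=\mathrm{Id}$, statement (d) holds exactly when every $\xi_{ij}$ has the form $\pi/m_{ij}$.

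**Example.** Let $d=3$, $\rho_{12}=\rho_{23}=-\frac12$ and $\rho_{13}=0$. Let $R$ be the identity except that $r_{32}=-1$. Write $\beta_1=2b_1$, $\beta_{12}=2(b_1+b_2)$, and so on. The density is proportional to
$$\begin{aligned}&\beta_3e^{-\beta_{12}x_1-\beta_2x_2-\beta_3x_3}+\frac{\beta_{13}}{\beta_2}\big(\beta_1e^{-\beta_1x_1}-\beta_{12}e^{-\beta_{12}x_1}\big)e^{-\beta_{12}x_2-\beta_{13}x_3}\\&\quad+\frac{e^{-\beta_{123}x_2}}{\beta_3-\beta_2}\big(\beta_{12}e^{-\beta_{12}x_1}-\beta_{13}e^{-\beta_{13}x_1}\big)\big(\beta_3e^{-\beta_3x_3}-\beta_{13}e^{-\beta_{13}x_3}\big).\end{aligned}$$

In the plane, solvability for one drift implies solvability for generic drift [4]. This fails in higher dimensions, so "positive measure" cannot be replaced by "nonempty".

**Proposition 3.** There is a three-dimensional Harrison–Reiman model that is not admissible, has all $\ell_{ij}\in\{0,1\}$, and has a sum-of-exponentials stationary density for a continuum of drifts.

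We do not classify such exceptional drifts. We also leave open whether (d) implies (c) without the spectral radius assumption.

Sections 2 and 3 prove the formulas. Sections 4–6 prove necessity. The main step there shows that the exponents determine a tiling of $V$ by cones and a map that folds $V$ along every wall of the tiling.

The pairing of exponentials along a face comes from [4,5]. Formula (1) is a Bethe-type sum in the spirit of [7]. Our use of the maps $1-g$ was suggested by Waldspurger's tiling theorem [13]. Standard facts on reflection groups are taken from [9].

## 2. The adjoint equations

Put $\gamma(\theta)=\frac12|\theta|^2-\langle\mu,\theta\rangle$. We use the basic adjoint relationship in the form of [3, Lemma 1], which rests on work of Harrison–Williams and Dai–Kurtz; see also [10].

If $\varphi$ is the moment generating function of the stationary distribution, there are finite measures on the faces $F_i$ whose generating functions $\varphi_i$ satisfy
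$$\gamma(\theta)\varphi(\theta)+\sum_i\langle v_i,\theta\rangle\varphi_i(\theta)=0\qquad(\text{all }\theta_k\le0).\tag{4}$$
These measures do not charge intersections of distinct faces. Conversely, a probability measure satisfying (4) with some finite positive measures on the faces is the stationary distribution.

Let $\hat q,\hat q_i,\hat q_{ij}$ be the integrals of $e^{\langle\theta,x\rangle}q$ over $S$, $F_i$ and $F_i\cap F_j$, using Lebesgue measure in the coordinates $x_k$. Define
$$\mathcal A=\tfrac12\Delta+\partial_\mu,\qquad\mathcal B_i=2\langle\mu,n_i\rangle+\partial_{2n_i-v_i}.$$
Suppose $q$ and its first two derivatives decay exponentially. Repeated use of $\theta_k\hat q=-\widehat{\partial q/\partial x_k}-\hat q_k$ gives
$$\gamma\hat q+\tfrac12\sum_i\langle v_i,\theta\rangle\hat q_i=\widehat{\mathcal Aq}+\tfrac12\sum_i(\widehat{\mathcal B_iq})_i-\tfrac12\sum_{i<j}(r_{ij}+r_{ji}-2\rho_{ij})\hat q_{ij}.\tag{5}$$

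**Lemma 4.** A nonzero real exponential polynomial $p$ is a multiple of the stationary density if and only if its exponents satisfy $\operatorname{Re}c_k>0$ for all $k$, and
$$\mathcal Ap=0,\qquad\mathcal B_ip=0\text{ on }F_i,\qquad p=0\text{ on }F_i\cap F_j\text{ whenever }\ell_{ij}\ne0.\tag{6}$$

*Proof.* The terms on the right of (5) are transforms of mutually singular measures. So, for decaying $p$, the conditions (6) are equivalent to the vanishing of the left side of (5).

Let $p$ be the stationary density. Integrability in each variable gives $\operatorname{Re}c_k>0$. Dividing (4) by $\theta_i$ and letting $\theta_i\to-\infty$ gives $\varphi_i=\frac12\hat p_i$. Hence (6) holds.

For the converse we must show that $p$ has constant sign. (For Harrison–Reiman data, see also [11].) We use the argument behind Kato's inequality. Let $\psi(t)=\sqrt{t^2+\varepsilon^2}-\varepsilon$ and $q=\psi(p)$. Then
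$$\mathcal Aq=\tfrac12\psi''(p)|\nabla p|^2\ge0,\qquad\mathcal B_iq=2\langle\mu,n_i\rangle\big(\psi(p)-p\psi'(p)\big)\text{ on }F_i,$$
and the last sum in (5) vanishes. By dominated convergence, $\mathcal B_iq\to0$ in $L^1(F_i)$ as $\varepsilon\to0$. Taking $\theta=0$ in (5) then shows that $\mathcal Aq\to0$ in $L^1(S)$.

It follows that $\mathcal A|p|=0$ in the interior, in the sense of distributions. So $|p|$ is analytic there, and $|p|=\pm p$. The converse part of (4) completes the proof. ∎

We shall use the identities
$$\mathcal Ae_\lambda=\tfrac12(|\lambda|^2-|\mu|^2)e_\lambda,\qquad\mathcal B_ke_\lambda=L_k(s_k\lambda)e_\lambda,\qquad e_\lambda=e_{s_k\lambda}\text{ on }F_k.\tag{7}$$
In particular, $L_k(\lambda)e_\lambda-L_k(s_k\lambda)e_{s_k\lambda}$ satisfies the boundary condition on $F_k$.

## 3. Admissible models are solvable

First, an admissible $R$ is invertible. It is block triangular with diagonal blocks $R_A$, $R_{B_s}$, $R_C$ and $R_P=\mathrm{Id}$. We have $R_A+R_A^T=2\Sigma_A$ and $\det R_{B_s}>0$. For distinct $i,j\in C$, we have $2\rho_{ij}\le r_{ij}+r_{ji}\le0$. Hence $z^TR_Cz\ge|z|^T\Sigma_C|z|>0$ for $z\ne0$, with absolute values taken entrywise.

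### 3.1 The orbit of a reflection vector

In §§3.1–3.2 we assume $I=C\cup P$.

**Lemma 5.** Let $k\in C$.

1. The set $U_k$ is stable under $s_l$ for $l\in C\setminus\{k\}$, and $U_k\setminus\{v_k\}$ is stable under $s_k$.
2. Every $u\in Wv_k\setminus U_k$ satisfies $u\preceq v_k-2n_k$.
3. Some $w\in W$ satisfies $wv_l\notin U_l$ for all $l\in C$.

*Proof.* Form a graph on $Wv_k$ by joining $u$ to $s_lu$ whenever these differ. We claim that the edge $e=\{v_k,s_kv_k\}$ is a bridge.

A word in the generators defines a walk from $v_k$. Count its crossings of $e$ modulo $2$. Inserting $s_l^2$ does not change this parity. Inserting $(s_ls_{l'})^{m_{ll'}}$ adds a closed walk in a dihedral orbit. If that walk uses $e$, then $k\in\{l,l'\}$ and the orbit is that of $v_k$. By (C), $v_k$ lies on a mirror of this dihedral group. Its orbit is therefore a path, and the added walk crosses $e$ an even number of times.

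The parity thus depends only on the element of $W$, and it is a homomorphism on the stabiliser of $v_k$. That stabiliser is generated by reflections $ws_lw^{-1}$, whose walks go out and return along the same route. So every closed walk from $v_k$ has even parity, which proves the claim.

From any vertex there is a strictly increasing path to the unique dominant vector of the orbit, and a strictly decreasing path to the unique antidominant vector. Since $s_kv_k=v_k-2n_k$, the dominant vector lies on the $v_k$ side of the bridge and the antidominant vector on the other side.

A decreasing path from the $v_k$ side must therefore cross $e$, so every vertex on that side is $\succeq v_k$. Likewise, every vertex on the other side is $\preceq s_kv_k$. This proves 1 and 2.

For 3, let $\chi_l(w)$ be the indicator of $wv_l\in U_l$. Since $R$ is completely-$\mathcal S$, some nonnegative combination $z$ of the $v_l$, $l\in C$, is strictly dominant. If all $\chi_l(w)=1$, then $wz\succeq z$, which forces $w=1$.

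By part 1, a product of these indicators that omits $\chi_l$ is invariant under $w\mapsto s_lw$, so its alternating sum vanishes. Therefore
$$\sum_w\det(w)\prod_{l\in C}(1-\chi_l(w))=(-1)^{|C|}\ne0.\qquad∎$$

### 3.2 Proof of (1) and (2)

Let $i\in P$ and $j=j(i)$. Put $u_0=s_jv_j$ and $u_1=s_iu_0$. Conditions (C) and (P) give the following facts.

- We have $v_i=\omega_i$ and $\rho_{ij}<0$.
- For $k\ne i,j$, we have $v_k\perp n_i,n_j$ and $u_0\perp n_k$.
- We have $u_1\perp n_k$ for all $k\ne i$. In particular, $W$ fixes $u_1$.
- Distinct elements of $j(P)$ are decoupled, so the factors $s_is_{j(i)}$ of $h$ commute.

Hence $hv_k=v_k$ for $k\in C_0$, $hv_j=u_1$, and $hv_i=\omega_i-2n_i$. Moreover, $0=\langle u_1,n_j\rangle=-1-2\rho_{ij}\langle u_0,n_i\rangle$ shows that $\langle u_0,n_i\rangle>0$.

We verify the conditions of Lemma 4, writing $\lambda=s_Ew\nu$. The equation $\mathcal Ap=0$ follows from (7).

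**Faces.** For $k\in C_0$, pair $(E,w)$ with $(E,s_kw)$. By Lemma 5(1), the coefficient is $L_k(\lambda)$ times a quantity that changes sign under this pairing. For $i\in P$, the same is true when $i$ is added to or removed from $E$. So (7) gives the boundary conditions on these faces.

For $j=j(i)$, we have $\langle v_j,\mu\rangle=\langle u_1,w\nu\rangle$. Therefore
$$L_j(s_j\lambda)=\begin{cases}0,&i\in E,\\-2\langle u_0,n_i\rangle\langle n_i,w\nu\rangle,&i\notin E.\end{cases}$$
In the second case this factor cancels the denominator $\langle n_i,w\nu\rangle$. The contributions of $(E,w)$ and $(E,s_jw)$ to $\mathcal B_jp$ on $F_j$ are then opposite.

**Intersections of faces.** The pairs with $\ell\ne0$ are the pairs $\{i,j(i)\}$ and the pairs $\{k,l\}\subseteq C_0$ with $a_{kl}+a_{lk}<m_{kl}$.

For a pair of the second kind, let $W'=\langle s_k,s_l\rangle$. Fix $E$ and sum over a coset $W'w$. These exponentials agree on $F_k\cap F_l$. Apart from $\det w$, the only factors that are not $W'$-invariant come from $U_k\cap W'v_k$ and $U_l\cap W'v_l$.

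The first of these sets consists of the vectors at angles $a\xi,(a-2)\xi,\dots,(2-a)\xi$ from $F_k$, where $a=a_{kl}$ and $\xi=\xi_{kl}$. So it has $a_{kl}$ elements, and the second has $a_{lk}$. We are thus antisymmetrising a polynomial of degree less than $m_{kl}$. The result vanishes on $m_{kl}$ mirrors, so it is zero.

For $\{i,j\}$ with $j=j(i)$, take $E\not\ni i$ and add the coefficients of $(E,w)$ and $(E\cup\{i\},w)$. The factor indexed by $i$ becomes
$$\frac{L_i(\lambda)-L_i(s_i\lambda)}{\langle n_i,w\nu\rangle}=-2.$$
The sum therefore changes sign under $w\mapsto s_jw$. The four terms cancel on $F_i\cap F_j$.

**Decay.** Put $g=s_Ewh$. The exponent is $\sum_kb_k(v_k-gv_k)$. It suffices to show that, unless the term vanishes identically, each $v_k-gv_k$ is $\succeq0$ and has positive $n_k$-coefficient.

- Let $k\in C_0$. If $wv_k\in U_k$, then $\Pi(w\nu)=0$. Otherwise $wv_k\preceq v_k-2n_k$. Then $\langle wv_k,n_i\rangle\ge0$ for $i\in P$, so $gv_k\preceq wv_k$.
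- Let $j=j(i)$. Then $gv_j\in\{u_0,u_1\}$, and $u_1\preceq u_0=v_j-2n_j$.
- Let $i\in P$. Since $n_i$ is antidominant for $W$, the vector $wn_i-n_i$ is a nonnegative combination of the $n_l$, $l\in C$. Hence
$$v_i-gv_i=2wn_i-4\sum_{i'\in E}\langle wn_i,n_{i'}\rangle n_{i'}+2\cdot1_{\{i\in E\}}n_i\succeq0.$$
Its $n_i$-coefficient is $2$ or $4(1-\langle wn_i,n_i\rangle)$. This is zero only if $i\in E$ and $wn_i=n_i$. In that case $gv_i=v_i$, so $L_i(\lambda)=0$.

**Nontriviality.** The matrices $s_Ewh$ are distinct, because $W$ fixes $\omega_i$ for $i\in P$. Take $E=\emptyset$ and $w$ as in Lemma 5(3). Its coefficient is a ratio of products of nonzero linear forms in $\mu$. So $p\ne0$ outside finitely many hyperplanes. ∎

### 3.3 Products and degenerate drifts

Formula (3) is the feed-forward decomposition of [3], which we check directly. Condition (A) and decoupling give
$$\gamma(\theta)=\sum_D\gamma^D(\theta_D)+\sum_{a\in A}(\theta_a/2-b_a)\langle v_a,\theta\rangle,$$
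where $\gamma^D$ belongs to the model on $D$. For $j\in D$, the form $\langle v_j,\theta\rangle$ involves only $\theta_D$. The function (3) satisfies $\frac12\hat p_a=(b_a-\theta_a/2)\hat p$. Hence the left side of (5) vanishes. This proves Theorem 2 and (a)⇒(b).

Now let $b>0$ be arbitrary. Discard the terms whose coefficients vanish identically. Each coordinate $c_{g,k}(b)$ of a remaining exponent is a linear form that is positive on a dense subset of the open orthant, and hence on all of it.

Choose generic $b^{(n)}\to b$, with densities $p_n$. For each $k$, the operator $\prod_g(\partial/\partial x_k+c_{g,k}(b^{(n)}))$ annihilates $p_n$. So $p_n$ is determined by its derivatives at $0$ of order less than $|\mathcal G|$ in each variable.

Rescale this vector of derivatives to have norm one, and pass to a convergent subsequence. The fundamental solutions of these differential equations converge, with uniform exponential decay. The limit is a nonzero exponential polynomial to which Lemma 4 applies. This proves the assertion of Theorem 1 about every $b>0$.

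The implications (b)⇒(c)⇒(d) are immediate. It remains to prove (d)⇒(c) and (c)⇒(a).

## 4. From a density to a finite set of isometries

**Lemma 6.** Suppose $|\mathrm{Id}-R|$ has spectral radius less than $1$. There is a finite set of matrices, depending only on the $n_i$ and $v_i$, such that every exponential-polynomial stationary density has an exponent $M\mu$ with $M$ in this set. In particular, (d) implies (c).

*Proof.* We use induction on $d$. The hypothesis passes to principal submatrices.

Choose $\kappa>0$ with $\sum_{j\ne i}|r_{ji}|\kappa_j<\kappa_i$ for all $i$. Let $c_l^*$ be the minimum of $\operatorname{Re}c_l$ over the exponents of $p$, and choose $k$ minimising $c_k^*/\kappa_k$.

Define $\eta$ by $\langle v_i,\eta\rangle=1_{\{i=k\}}$. If $i$ maximises $|\eta_i|/\kappa_i$, then $\sum_jr_{ji}\eta_j$ is nonzero and has the sign of $\eta_i$. So $i=k$ and $\eta_k>0$. The point $\theta^0=c_k^*\eta/\eta_k$ therefore satisfies $\theta^0_k=c_k^*$ and $\theta^0_l<c_l^*$ for $l\ne k$.

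Fix the coordinates other than $x_k$ generically. The rational function $\int_0^\infty e^{sx_k}p\,dx_k$ has a pole on the line $\operatorname{Re}s=c_k^*$. Since $p\ge0$, it has a pole at $c_k^*$ itself. Let $n$ be the largest order of this pole, and put
$$q=\lim_{s\uparrow c_k^*}(c_k^*-s)^n\int_0^\infty e^{sx_k}p\,dx_k.$$
This is a nonzero, nonnegative exponential polynomial in the other coordinates.

Equation (4) is an identity of rational functions. Taking the same limit in it gives
$$\gamma(\theta)\hat q+\tfrac12\sum_{i\ne k}\langle v_i,\theta\rangle\hat q_i=0\qquad\text{on }\theta_k=c_k^*.\tag{8}$$
At $\theta^0$ the integrals converge and the sum vanishes. Hence $\gamma(\theta^0)=0$, that is, $\theta^0=2\langle\mu,\eta\rangle\eta/|\eta|^2$. This is linear in $\mu$, which settles the case $d=1$.

For $d>1$, substitute $\theta=\theta^0+\zeta$ with $\zeta\in V'=\operatorname{span}(n_i:i\ne k)$. Then (8) says that $q\exp(\sum_{l\ne k}\theta^0_lx_l)$ is proportional to the stationary density of the model on $I\setminus\{k\}$, with $\mu$ replaced by the projection of $\mu-\theta^0$ onto $V'$. By induction it has an exponent $c'$ given by one of finitely many linear functions of $\mu$. Then $\theta^0+c'$ is an exponent of $p$. ∎

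From now on assume (c), with $R$ any completely-$\mathcal S$ matrix. Write $p=\sum Q_\lambda e_\lambda$. The equation $\mathcal Ap=0$ forces $\langle\lambda,\lambda\rangle=|\mu|^2$. So $\mathrm{Id}-M$ preserves norms on a set of positive measure and is orthogonal.

Fix a $\mu$ in that set whose coordinates are algebraically independent over the countable field generated by the entries of $M$, the $n_i$ and the $v_i$.

**Lemma 7.** There are a finite nonempty set $\mathcal G\subset O(V)$, with entries in this field, and nonzero numbers $(a_g)_{g\in\mathcal G}$ such that:

1. $\langle\mu-g\mu,\omega_k\rangle>0$ for all $g\in\mathcal G$ and all $k$.
2. For each $g\in\mathcal G$ and each $k$, exactly one of $s_kg\in\mathcal G$ and $s_kgv_k=v_k$ holds.
3. $\mathcal G$ is connected by the moves $g\mapsto s_kg$.
4. $L_k(g\mu)\ne0$, and $a_{s_kg}/a_g=-L_k(s_kg\mu)/L_k(g\mu)$ whenever $g,s_kg\in\mathcal G$.

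*Proof.* Let $g$ range over the coset $\langle s_1,\dots,s_d\rangle(\mathrm{Id}-M)$. By the choice of $\mu$, the points $g\mu$ are distinct and $\langle g\mu,n_k\rangle\ne0$. Also, $L_k(g\mu)=0$ if and only if $gv_k=v_k$.

Let $n$ be the largest degree among the polynomials $Q_{g\mu}$. Let $H_g(x)$ be the degree-$n$ part of $Q_{g\mu}(gx)$, taken to be zero if the term is absent. The equation $\mathcal Ap=0$ gives $\partial_\mu H_g=0$.

Only $\lambda$ and $s_k\lambda$ give the same exponential on $F_k$. So the boundary condition gives
$$L_k(s_kg\mu)H_g+L_k(g\mu)H_{s_kg}=0$$
on $g^{-1}n_k^\perp$. By invariance along $\mu$, this holds everywhere.

Put $a_g=H_g(x^0)$ at a point where these values are not all zero, and let $\mathcal G$ be a connected component of the support. The numbers $L_k(g\mu)$ and $L_k(s_kg\mu)$ cannot both vanish, since $s_kv_k\ne v_k$. This gives 2 and 4, and Lemma 4 gives 1. ∎

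When $s_kgv_k=v_k$, we say that $g$ has a *$k$-exit*.

## 5. The folding map

### 5.1 Cells and chains

We introduce labelled *vertices* of each *colour* $k\in I$. The *ordinary* vertices of colour $k$ are the vectors $y=g^{-1}\omega_k$ with $g\in\mathcal G$; for these put $\bar y=\omega_k$. There is one *special* vertex of colour $k$, with $y=\bar y=v_k$. Define
$$t_i(y)=\langle v_i,\bar y-y\rangle,\qquad c(y)=\langle\mu,\bar y-y\rangle=\sum_ib_it_i(y).$$
By Lemma 7(1), $c(y)>0$ for ordinary vertices.

Let $K\subseteq I$ and $J=I\setminus K$, and write $K+k$ for $K\cup\{k\}$. A *$K$-cell* is a tuple $\sigma=(y_k)_{k\in I}$, with one vertex of each colour, that is special exactly on $K$ and has the same Gram matrix as $(\bar y_k)$. In particular, $t_i$ vanishes on its vertices for $i\in K$.

For $k\in J$, let $\partial_k$ replace $y_k$ by $v_k$, and extend it linearly to formal sums. A *$K$-chain* is an integer combination $Z$ of $K$-cells such that, for each $k\in J$, the sum $\partial_kZ$ is after cancellation a combination of $(K+k)$-cells.

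In that case $\partial_kZ$ is a $(K+k)$-chain. Indeed, a tuple occurring in $\partial_l\partial_kZ=\partial_k\partial_lZ$ inherits the Gram conditions involving $v_k$ from $\partial_kZ$, and those involving $v_l$ from $\partial_lZ$.

Let $N(Z)$ be the sum of the coefficients of $Z$. Then $N(\partial_kZ)=N(Z)$. We need two observations.

**(O1)** All $K$-cells satisfy the same linear relations. If they are bases, at most two $K$-cells share given entries of all colours other than $k\in J$, and two such cells are mirror images. If they are not bases, then some entry of colour in $J$ is determined by the others, because the $v_i$ are independent.

**(O2)** If $\mu=\sum x_ky_k$ for a $K$-cell, with $x_k\ge0$ for $k\in J$, then $K=I$. To see this, note that $\bar\mu=\sum x_k\bar y_k$ has norm $|\mu|$, so
$$0\ge\langle\mu,\bar\mu-\mu\rangle=\sum_{k\in J}x_kc(y_k).$$
Thus $\mu\in\operatorname{span}(v_i:i\in K)$, and $b>0$ forces $K=I$.

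**Lemma 8.** If $Z$ is a nonzero $K$-chain, then $N(Z)\ne0$.

*Proof.* This is trivial for $K=I$. By induction on $|J|$, it suffices to show that some $\partial_kZ\ne0$ when $J\ne\emptyset$.

Suppose all of them vanish. By (O1), the cells are bases, and the support of $Z$ is closed under taking the mirror image in each colour $k\in J$. Choose a cell in the support maximising $\sum_k\langle\mu,y_k\rangle$. Comparison with its mirror images shows that $\mu=\sum x_ky_k$ with $x_k\ge0$ for $k\in J$. This contradicts (O2). ∎

**Lemma 9.** For a $K$-cell $\sigma$, let $T_\sigma=\big(b_it_i(y_k)/c(y_k)\big)_{i,k\in J}$. Every $K$-chain satisfies
$$\sum_\sigma Z(\sigma)\det T_\sigma=N(Z).\tag{9}$$

*Proof.* The case $J=\emptyset$ is trivial. Otherwise fix $j\in J$. The columns of $T_\sigma$ sum to $1$, so we may replace row $j$ by ones and expand along it.

The minor omitting column $k$ depends only on $\partial_k\sigma$. Its total contribution is therefore a sum over $\partial_kZ$. For $k\ne j$, row $k$ of this minor vanishes on every cell of $\partial_kZ$. The term $k=j$ is the left side of (9) for $\partial_jZ$. Induction on $|J|$ completes the proof. ∎

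### 5.2 The tiling

Orient $V$ so that $\det(\omega_1,\dots,\omega_d)>0$, and set
$$X=\sum_{g\in\mathcal G}\det(g)\,[g^{-1}\omega_1,\dots,g^{-1}\omega_d].$$
This is a $\emptyset$-chain. In $\partial_kX$, the terms of $g$ and $s_kg$ cancel. If instead $g$ has a $k$-exit, then for $l\ne k$,
$$t_k(g^{-1}\omega_l)=\langle v_k-gv_k,\omega_l\rangle=\langle2n_k,\omega_l\rangle=0.$$

Put $X_K=(\prod_{k\in K}\partial_k)X$. By Lemma 8, $N(X_K)=N(X)\ne0$ for every $K$.

By (9), some $K$-cell has linearly independent vectors $\bar y_k-y_k$, $k\in J$. Any linear relation among its entries also holds among the $\bar y_k$, so it cannot involve a colour in $J$. Thus $K$-cells are bases. Each defines an orthogonal map $g_\sigma$ by $g_\sigma y_k=\bar y_k$, and
$$\det g_\sigma\cdot\det\sigma=\det R_K\cdot\det(\omega_1,\dots,\omega_d).\tag{10}$$
In particular, all principal minors of $R$ are nonzero.

The cones generated by the cells in the support of $X_K$ are called the *tiles of level $K$*.

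**Proposition 10.** The tiles of all levels form a complete simplicial fan in $V$, meeting along common labelled faces. The maps $g_\sigma$ combine to give a $1$-Lipschitz map $\Phi:V\to V$ that fixes every $v_k$.

*Proof.* Define the weight of a cell of $X_K$ to be $(-1)^{|K|}X_K(\sigma)\operatorname{sgn}\det\sigma$. We first show that every weight is $1$.

Let $U$ be the orthogonal complement of $\{v_i:i\in K\}$. It is stable under $g_\sigma$. Put $z_k=(g_\sigma-1)y_k$ for $k\in J$, and $z_k=v_k$ for $k\in K$. The matrix $(\langle v_i,z_k\rangle)$ is block triangular, and its determinant is a positive multiple of $\det T_\sigma$. This determinant also equals
$$\det(v_1,\dots,v_d)\cdot\det\sigma\cdot(-1)^{|J|}\det\big((1-g_\sigma)|_U\big).$$
The last factor is nonnegative, because $g_\sigma$ is orthogonal. So each nonzero term $X_K(\sigma)\det T_\sigma$ has the sign of its weight, multiplied by the fixed sign of $(-1)^d\det(v_1,\dots,v_d)$.

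At level $\emptyset$ all weights are $1$. Since the sum (9) is the same at all levels, every level has a cell of positive weight.

Suppose all weights at level $K$ are $1$. Mirror-image cells then have opposite coefficients, so all nonzero coefficients of $X_{K+k}$ are $\pm1$. Split $X_{K+k}=Z^++Z^-$ according to weight. Cells that cancel under some $\partial_l$ have equal weights, so both $Z^+$ and $Z^-$ are chains.

The chain $N(Z^-)Z^+-N(Z^+)Z^-$ has $N=0$, so it vanishes by Lemma 8. The two supports are disjoint and $Z^+\ne0$, so $Z^-=0$. By induction, all weights are $1$.

Now consider a labelled wall of a tile, omitting colour $k$, with special colours $K$. It belongs to at most two tiles of level $K$ and at most one of level $K+k$. Since $\partial_kX_K=X_{K+k}$, the signs $\operatorname{sgn}\det\sigma$ of these tiles sum to zero. So there are exactly two of them, one on each side.

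The number of tiles covering a generic point is therefore constant. By (O2), the point $\mu$ lies only in the tile generated by the $v_i$, and it is interior to that tile. So the constant is $1$.

Finally, the tiles having a given labelled face $\tau$ are closed under crossing walls that contain $\tau$. They therefore cover a neighbourhood of the relative interior of $\tau$, and no other tile meets that relative interior. This proves the fan property. The maps $g_\sigma$ agree on common faces, so $\Phi$ is continuous and piecewise isometric, hence $1$-Lipschitz. ∎

Call a wall a *fold* if the maps on its two sides differ. They then differ by the reflection in the wall. A wall between tiles of the same level is a fold. By (10), a wall between levels $K$ and $K+k$ is a fold exactly when $\det R_K\det R_{K+k}>0$.

### 5.3 Faces of codimension two

Let $\tau$ be a face omitting colours $i,j$, with special colours $K$. Projected onto $\tau^\perp$, the tiles containing $\tau$ form a *wheel*: a cyclic sequence of sectors of total angle $2\pi$, whose rays alternate between colours $i$ and $j$.

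The sector angles can be measured after applying $\Phi$, in the plane $\Phi(\tau)^\perp$. They are among the following angles between projections, which depend only on $(K,i,j)$:
$$\xi=\angle(\omega_i,\omega_j),\quad\delta=\angle(v_i,\omega_j),\quad\epsilon=\angle(v_j,\omega_i),\quad\beta=\angle(v_i,v_j).$$

**Lemma 11.** All principal minors of $R$ are positive, so every wall is a fold. Each wheel is of one of the following kinds.

- *Closed:* it has no special ray and $2m$ tiles, and $\xi=\pi/m$.
- *$i$-sided:* its only special ray is $v_i$, it has $2n\ge2$ tiles of level $K$, and $\delta=\pi-n\xi$. A $j$-sided wheel is defined symmetrically.
- *Corner:* the rays $v_i,v_j$ are adjacent, it has $2n+1$ tiles of level $K$, and $\delta+\epsilon=\pi-n\xi>\xi$.

A corner exists for every $(K,i,j)$.

*Proof.* We use induction on $|K|$, assuming that minors of order at most $|K|+1$ are positive. Place $\omega_j$ at angle $0$ and $\omega_i$ at angle $\xi$. By the assumption, $v_i$ is at angle $\delta$ and $v_j$ at angle $\xi-\epsilon$. Thus $\beta\le|\delta+\epsilon-\xi|$, and $\det R_{K+i+j}$ has the sign of $\sin(\delta+\epsilon-\xi)$.

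If a wheel contains both special rays, then $t_i=t_j=0$ on $\tau$, so the angle between these rays is $\beta$. They must be adjacent: otherwise both arcs between them would have angle at least $\delta+\xi+\epsilon>\beta$.

This gives the list of kinds. Summing angles gives the first two formulas and, for a corner,
$$(2n+1)\xi+\delta+\epsilon+\beta=2\pi.\tag{11}$$
A corner exists because $X_{K+i+j}\ne0$.

Suppose $\det R_{K+i+j}<0$. The case $\delta+\epsilon-\xi>\pi$ contradicts (11). So $\delta+\epsilon<\xi$, and (11) gives $\xi=\pi/(n+1)$. Since $0<\delta<\xi$, there is no $i$-sided wheel.

Every tile $\sigma$ of level $K+i$ therefore lies in a corner. It is adjacent to a tile of level $K+i+j$ across a wall that is not a fold. Hence $g_\sigma v_j=v_j$, and row $j$ of $T_\sigma$ vanishes. This contradicts (9).

So the minor is positive and $\beta=\delta+\epsilon-\xi$. Equation (11) now gives the formula for corners. ∎

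**Lemma 12.** If $t_k$ vanishes on the vertices of a face $\tau$, then some tile containing $\tau$ has the special vertex $v_k$.

*Proof.* Take $y$ in the relative interior of $\tau$; we may assume $y\ne v_k$. The hypothesis gives $|\Phi y-v_k|=|y-v_k|$. So the $1$-Lipschitz map $\Phi$ is affine on the segment $[y,v_k]$. A tile $\sigma$ containing an initial piece of this segment contains $\tau$ and satisfies $g_\sigma v_k=v_k$.

Let $s$ be the reflection in any wall of $\sigma$, and let $z$ be interior to the neighbouring tile. Since the wall is a fold,
$$|sz-v_k|=|\Phi z-v_k|\le|z-v_k|.$$
So $v_k$ lies on the same closed side of the wall as $\sigma$. Hence $v_k\in\sigma$, and the fan property makes it a vertex. ∎

## 6. Proof of (c)⇒(a)

### 6.1 Strings

Call the elements of $\mathcal G$ *chambers*, and identify them with the tiles of level $\emptyset$. An *$\{i,j\}$-string* is a component of $\mathcal G$ under $s_i$ and $s_j$. It is the set of chambers in a wheel with $K=\emptyset$.

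By Lemma 11, $\ell_{ij}$ is a nonnegative integer and $\delta_{ij}+\delta_{ji}>\xi_{ij}$. Each string is one of the following:

- a cycle, in which case $\xi_{ij}=\pi/m$;
- an $i$-sided path of $2n$ chambers with $i$-exits at both ends, where $\delta_{ij}=\pi-n\xi_{ij}$, or the analogous $j$-sided path;
- a corner path of $2\ell_{ij}+1$ chambers, with an $i$-exit at one end and a $j$-exit at the other.

Corner paths always exist. Note also that if $\delta_{ij}=\pi-\xi_{ij}$, then $\ell_{ij}=0$, and every $\{i,j\}$-string with an $i$-exit has at most two chambers.

**Lemma 13.** If some $\{i,j\}$-string is not a corner path, then $\delta_{ij}$ and $\delta_{ji}$ are integer multiples of $\xi_{ij}$, unless all such strings are one-sided. An $i$-sided string forces $\delta_{ji}\in\mathbb Z\xi_{ij}$.

*Proof.* An $i$-sided string gives $\delta_{ji}=(n-\ell_{ij})\xi_{ij}$. It remains to treat a cycle $W'g$, where $W'=\langle s_i,s_j\rangle$ has order $2m$.

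Multiply the relations of Lemma 7(4) over the $i$-edges of the cycle, and separately over its $j$-edges. Comparing the two products gives
$$\prod_{w\in W'}L_i(wg\mu)^{\det w}=\prod_{w\in W'}L_j(wg\mu)^{\det w}.$$
By the choice of $\mu$, this is an identity of rational functions.

We have $L_i(wg\mu)=\langle gv_i-w^{-1}v_i,g\mu\rangle$. Let $\mathrm{pr}$ be the orthogonal projection onto $\{n_i,n_j\}^\perp$. All the vectors $gv_i-w^{-1}v_i$ have the same projection $\mathrm{pr}(gv_i-v_i)$. This projection is nonzero, since otherwise Lemma 12 would put $v_i$ in the wheel. The same holds for $j$.

Suppose $\delta_{ij}\notin\mathbb Z\xi_{ij}$. Then $v_i$ lies on no mirror of $W'$, so the $2m$ vectors $gv_i-w^{-1}v_i$ are pairwise nonproportional. By unique factorisation, they are proportional, in some order, to the $2m$ vectors $gv_j-w^{-1}v_j$. Applying $\mathrm{pr}$ shows that all the constants of proportionality have a common value $t$.

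Averaging over $W'$ gives $gz=\mathrm{pr}(z)$ for $z=v_i-tv_j$. Taking norms shows that $z\perp n_i,n_j$. This contradicts $\det R_{\{i,j\}}\ne0$. The argument for $\delta_{ji}$ is symmetric. ∎

### 6.2 Passive indices

Let $A$ be the set of indices $a$ such that every chamber has an $a$-exit. Call the other indices *active*.

For $a\in A$, every $\{a,j\}$-string has at most two chambers, so $\ell_{aj}=0$. If $j$ is active, some such string has two chambers and is $a$-sided. Then $\delta_{ja}=\xi_{aj}$, which means $r_{aj}=0$. This proves (A).

### 6.3 Exceptional pairs

Call an ordered pair $(j,i)$ of distinct active indices *exceptional* if $\delta_{ji}\notin\mathbb Z\xi_{ij}$.

**Lemma 14.** Let $(j,i)$ be exceptional. Then $\ell_{ij}\ge1$. For each active $k\ne i,j$, the indices $i,k$ are decoupled and $\delta_{jk}=\pi-\xi_{jk}$. If $\rho_{jk}\ne0$ for some such $k$, then $\delta_{ji}=\pi-2\xi_{ij}$ and $\delta_{ij}=\xi_{ij}$.

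*Proof.* By Lemma 13, no $\{i,j\}$-string is a cycle or $i$-sided. So each begins with a $j$-exit. Along it, $gv_j$ takes the values
$$u_0=s_jv_j,\quad u_1=s_iu_0,\quad u_2=s_ju_1,\quad\dots$$
Thus $gv_j\in v_j+\operatorname{span}(n_i,n_j)$ for every chamber. For $k\ne i,j$, it follows that
$$\langle gv_j,n_k\rangle\ne0\ \Longrightarrow\ g\text{ has a }k\text{-exit}.\tag{12}$$
A chamber has a $j$-exit exactly when $gv_j=u_0$. Since $j$ is active, $u_1\ne u_0$.

In Steps 1 and 2, fix an active $k\ne i,j$.

**Step 1: $\delta_{jk}=\pi-\xi_{jk}$.** Choose chambers $g$ and $s_kg$. Let $\tau$ be their common face omitting colours $i,j,k$. The $\{i,j\}$-wheels of both chambers contain $v_j$. So the wheel $\mathcal W$ around the face $(\tau,v_j)$ contains two distinct ordinary rays of colour $k$.

By Lemma 11, the ordinary rays of a wheel are consecutive. Hence some ordinary ray $y$ of colour $i$ in $\mathcal W$ has two ordinary neighbours. In the wheel around $(\tau,y)$, the ray $v_j$ then has two ordinary neighbours, so that wheel is $j$-sided.

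Its first chamber $g_0$ contains $\tau$, has a $j$-exit, and satisfies $s_kg_0\in\mathcal G$. By (12), $u_0\perp n_k$. Therefore $\delta_{jk}=\pi-\xi_{jk}$ and $\ell_{jk}=0$, and $s_kg_0$ also has a $j$-exit.

**Step 2: either $i,k$ are decoupled, or $\{g_0,s_kg_0\}$ is an $i$-sided string.** Let $\mathcal R$ be the $\{i,k\}$-string of $g_0$.

If $\rho_{ik}=0$, then $\xi_{ik}=\pi/2$, which forces $\ell_{ik}=0$. So $\mathcal R$ is not a corner path. Lemma 13 and the relation $\delta_{ik}+\delta_{ki}=\pi$ give $\delta_{ik}=\delta_{ki}=\pi/2$. Thus $i,k$ are decoupled.

Now let $\rho_{ik}\ne0$, so that $\langle u_1,n_k\rangle\ne0$. Suppose $\mathcal R$ has at least three chambers. It then contains $s_ig_0$ or $s_is_kg_0$, which has a $k$-exit by (12). Hence $t_k=0$ on $\tau$, and Lemma 12 puts $v_k$ in $\mathcal W$.

Going around $\mathcal W$ from $v_k$ in a suitable direction, we meet three consecutive ordinary rays $y_i,y_k,y_i'$. The wheel around $(\tau,y_i)$ is a corner. Since $\ell_{jk}=0$, it has a single chamber $f$, which contains $y_k$ and has both a $j$-exit and a $k$-exit.

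In the wheel around $(\tau,y_k)$, the neighbours $y_i,y_i'$ of $v_j$ are ordinary. That wheel is $j$-sided, so $s_if\in\mathcal G$. By (12), $s_if$ has a $k$-exit.

Thus $\{f,s_if\}$ is a $k$-sided string, and $\delta_{ki}=\pi-\xi_{ik}$. Every $\{i,k\}$-string with a $k$-exit then has at most two chambers. This contradicts the assumption on $\mathcal R$.

**Step 3: $\ell_{ij}\ge1$, and the first alternative in Step 2 holds.** Both alternatives give $s_iv_i\perp n_k$, and Step 1 gives $s_jv_j\perp n_k$. This holds for every active $k\ne i,j$.

Suppose a chamber has both an $i$-exit and a $j$-exit. Then so does each of its neighbours in $\mathcal G$. By connectedness all chambers do, which contradicts the activity of $j$. So no chamber has both exits. This gives $\ell_{ij}\ge1$ and excludes the second alternative.

**Step 4: the last assertion.** Let $\rho_{jk}\ne0$, and suppose that $u_2\ne u_1$. Since $u_1\perp n_k$, we have $\langle u_2,n_k\rangle\ne0$.

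By Step 3, $s_ig_0$ and $s_is_kg_0=s_ks_ig_0$ are chambers. They send $v_j$ to $u_1$, so they have no $j$-exit. Their $s_j$-neighbours have $k$-exits by (12). These four chambers form a $k$-sided $\{j,k\}$-string.

On the other hand, let $f$ be the single chamber of a $\{j,k\}$-corner. Then $s_if$ and $s_js_if$ are chambers. The first has a $k$-exit because $s_i$ fixes $fv_k=s_kv_k$. The second has a $k$-exit by (12). They form a $k$-sided $\{j,k\}$-string with two chambers. This is impossible, since $\delta_{kj}$ determines the length of such a string.

Therefore $u_2=u_1$, that is, $u_1\perp n_j$. The projection of $u_1$ makes the angle $\delta_{ji}+2\xi_{ij}\in(0,2\pi)$ with $F_j$, so this angle is $\pi$. Then $\delta_{ij}=(2-\ell_{ij})\xi_{ij}>0$ gives $\ell_{ij}=1$ and $\delta_{ij}=\xi_{ij}$. ∎

### 6.4 The partition

Let $(j,i)$ be exceptional. By Lemma 14, $j$ is the only active index coupled to $i$.

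If $\rho_{jk}=0$ for all other active $k$, then $\delta_{jk}=\delta_{kj}=\pi/2$ for those $k$. In this case $\{i,j\}$ satisfies (B), and we make it one of the blocks $B_s$.

Otherwise, put $i$ in $P$ and set $j(i)=j$. The index $j$ is coupled to at least two active indices, so it lies neither in $P$ nor in a block. The map $i\mapsto j(i)$ is injective, because $\ell_{jk}=0$ for all other active $k$.

Let $C$ consist of the remaining active indices. Lemma 14 gives (P). No exceptional pair lies inside $C$. So for distinct $i,j\in C$ we have $\delta_{ij}=a_{ij}\xi_{ij}$ with $a_{ij}$ a positive integer, and
$$\pi=(a_{ij}+a_{ji}+\ell_{ij})\xi_{ij}.$$
This is (C), and Theorem 1 is proved. ∎

## 7. Proof of Proposition 3

In this section coordinates are Cartesian. Take the chamber of the signed permutation group $W$ of $\mathbb R^3$, with
$$n_1=v_1=\tfrac1{\sqrt2}(1,-1,0),\quad n_2=v_2=\tfrac1{\sqrt2}(0,1,-1),\quad n_3=(0,0,1),\quad v_3=(1,1,1).$$
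The matrix $\mathrm{Id}-R$ is nonnegative with spectral radius $\frac12$, so $R$ is a Harrison–Reiman matrix. We have $\ell_{12}=\ell_{13}=0$ and $\ell_{23}=1$.

The model is not admissible. Since $\ell_{23}\ne0$ and $r_{12}\ne0$, the set $A$ must be empty. There is no block of type (B), because $2$ is coupled to both other indices. The angles $\xi_{12}=\pi/3$ and $\delta_{12}=\delta_{21}=\pi/2$ fit neither (C) nor (P).

Now take $\mu=(m+1,m,m-1)$ with $m>1$, and put
$$H(\lambda)=(3m-\lambda_1-\lambda_2-\lambda_3)\prod_{i<j}\big((\lambda_i-1)^2-\lambda_j^2\big),\qquad p=\sum_{w\in W}\det(w)H(w\mu)e_{w\mu}.$$
For each $k$, the polynomial $H/L_k$ is $s_k$-invariant, so the boundary conditions hold. Also, $H$ is an $\langle s_2,s_3\rangle$-invariant polynomial times a polynomial of degree $3$. That dihedral group has four mirrors, so $p=0$ on $F_2\cap F_3$, as in §3.2.

Since $\mu$ is strictly dominant, $\langle\mu-w\mu,\omega_k\rangle\ge0$. Equality holds only if the first $k$ entries of $w\mu$ are a permutation of those of $\mu$. For $k=3$, the first factor of $H(w\mu)$ then vanishes. For $k=1,2$, one of its quadratic factors vanishes. So all terms of $p$ decay.

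Finally, the points $w\mu$ are distinct and $H(-\mu)\ne0$, so $p\ne0$. By Lemma 4, $p$ is a multiple of the stationary density. ∎
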